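\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title[Stability with bubbling: a short proof]{A short proof of the sharp stability of\\
critical points of the Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Glaudo proved that, if $3\le n\le5$ and $u$ lies near a sum of weakly-interacting
Talenti bubbles in $\R^n$, then $\norm{\Delta u+|u|^{4/(n-2)}u}_{H^{-1}}$ controls linearly both the
distance of $u$ from such sums and the interaction between the bubbles. We prove this theorem by a
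single compactness argument, based on the nondegeneracy of one bubble and on one elementary integral
bound. No cut-off functions, multi-bubble spectral inequality or expansions of interaction integrals
are needed. We also prove that the estimate fails for $n\ge6$: applying $v\mapsto(-\Delta)^{-1}
v^{(n+2)/(n-2)}$ exactly $n-4$ times to a sum of distant bubbles gives a positive counterexample with
the optimal rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $2^*=\frac{2n}{n-2}$ and $p=2^*-1$, and let $H^1$ be the completion of
$C_c^\infty(\R^n)$ for the norm $\norm v:=\norm{\nabla v}_{L^2}$. By the work of Aubin and Talenti
\cite{Au,Ta}, the extremals of the sharp Sobolev inequality $S\norm v_{L^{2^*}}\le\norm v$ are the
multiples of the \emph{Talenti bubbles}
\[
 U[z,\lambda](x):=(n(n-2))^{\frac{n-2}4}
 \Bigl(\frac{\lambda}{1+\lambda^2|x-z|^2}\Bigr)^{\frac{n-2}2},\qquad z\in\R^n,\ \lambda>0 .
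\]
Each bubble solves $-\Delta v=v^p$. The stability problem for critical points asks what can be said
about $u$ when
\[
 \Gamma(u):=\norm{\Delta u+|u|^{p-1}u}_{H^{-1}}
\]
is small. Sums of bubbles must be taken into account, since they almost solve the equation when their
terms live at different places or scales. Following \cite{FG}, we call a family
$(U[z_i,\lambda_i])_{1\le i\le\nu}$ \emph{$\delta$-interacting} if
\[
 \min\Bigl(\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i},
 \frac1{\lambda_i\lambda_j|z_i-z_j|^2}\Bigr)\le\delta\qquad\text{for all }i\ne j .
\]
For nonnegative functions the qualitative answer is due to Struwe \cite{St}; see also \cite{BC} for
the condition on the interaction.

\begin{theorem}[Struwe]\label{thm:struwe}
Given $n\ge3$, $\nu\ge1$ and $\delta>0$, there is $\gamma>0$ with the following property. If
$u\in H^1$ satisfies
\begin{equation}\label{eq:energy}
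 u\ge0,\qquad(\nu-\tfrac12)S^n\le\norm u^2\le(\nu+\tfrac12)S^n,
\end{equation}
and $\Gamma(u)\le\gamma$, then $u$ is within distance $\delta$ of the sum of a $\delta$-interacting
family of $\nu$ bubbles.
\end{theorem}

For $\nu=1$, a linear bound on the distance was obtained by Ciraolo, Figalli and Maggi \cite{CFM}.
For $\nu\ge2$, Figalli and Glaudo \cite{FG} showed that the distance is $O(\Gamma(u))$ when
$3\le n\le5$, and that this is false when $n\ge6$. Deng, Sun and Wei \cite{DSW} then found the optimal
bounds in the remaining dimensions: $\Gamma|\log\Gamma|^{1/2}$ for $n=6$ and $\Gamma^{p/2}$ for
$n\ge7$.

\subsection{Main results}
We give a short proof of the main theorem of \cite{FG}, for any number of bubbles and including the
estimate on their interaction (Theorem~\ref{thm:main}). To cover both sides of the dichotomy, we also
construct an explicit counterexample in every dimension $n\ge6$ (Theorem~\ref{thm:counter}). The two
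arguments can be read separately.

Write $u=\sum U_i+\rho$. The earlier proofs that we know treat the remainder $\rho$ and the
interactions $\int U_i^pU_j$ as two problems. The first is handled by a spectral inequality for the
sum of the bubbles, and the second by testing the equation and estimating each error term. We divide
the equation by the \emph{sum} of $\norm\rho$ and the interactions, and take a weak limit around each
bubble. With $U=U[0,1]$, the limit is
\begin{equation}\label{eq:intro}
 -\Delta\psi=pU^{p-1}(\psi+c),
\end{equation}
where $\psi$ comes from the remainder and the constant $c$ from the other bubbles. This equation can
be solved in $H^1$ only if $c=0$, and then nondegeneracy forces $\psi=0$. Both estimates thus follow
from one equation involving one bubble.

\subsection{Comments and remarks}
\begin{itemize}
\item Three ideas that we use come from \cite[Proposition 3.11]{FG}: to start from the most
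concentrated bubble, to regard less concentrated bubbles as constants, and to exploit
$\int U^{p-1}\partial_\lambda U\ne0$. The use of dilations to detect the interaction goes back at
least to Bahri \cite{Ba}. We do not need the localization lemmas, the spectral inequality, the
auxiliary coefficients or the appendices of \cite{FG}, and none of our proofs quotes a result of that
paper.

\item The closest earlier simplifications are in \cite{DSW} and \cite{CKW}. In
\cite[Section 2]{DSW} the bubbles carry no coefficients, as here, and the interaction is estimated
without cut-offs. This is done by expanding $\int((\sum U_j)^p-\sum U_j^p)\,\partial_\lambda U_i$ with
the help of integral estimates for two and three bubbles. Chen, Kim and Wei \cite[Section 2]{CKW}
prove the spectral inequality, as a separate step, by blowing up around each bubble. Such arguments
are customary in the linear theory of finite-dimensional reductions, see for instance \cite{DFM}. What
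we add is that, once the interaction is part of the normalization, the blow-up proves the whole
theorem. The expansion is replaced by the pointwise limit of a difference quotient.

\item Since we argue by contradiction, we get no explicit value for the constants in
Theorem~\ref{thm:main}.

\item The counterexample of \cite{FG} is defined through spectral projections, and the optimal one of
\cite{DSW} through a nonlinear reduction. Ours is a finite iteration of Newtonian potentials. The
rates that it attains are those discovered in \cite{DSW}.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:pos} contains the
proof of the stability theorem, and Section~\ref{sec:counter} the counterexample.

\section{Notation and preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C=C(n,\nu)$. Integrals are over $\R^n$ unless a domain is
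indicated, and $\langle\cdot,\cdot\rangle$ is the scalar product of $H^1$. We set
\[
 U:=U[0,1],\qquad r:=(2^*)'=\frac{2n}{n+2}=\frac{2^*}p ,
\]
so that $L^r$ embeds in $H^{-1}$. The fundamental solution of $-\Delta$ is $G(x)=c_n|x|^{2-n}$, and
every bubble $V$ satisfies $V=G*V^p$.

Given bubbles $U_1,\dots,U_\nu$, we always denote
\[
 \sigma:=\sum_iU_i,\qquad f:=\Delta\sigma+\sigma^p=\sigma^p-\sum_iU_i^p,\qquad
 q_{ij}:=\int U_i^pU_j=\langle U_i,U_j\rangle=q_{ji}.
\]
By convexity, for each $i$,
\begin{equation}\label{eq:f}
 0\le f\le\sigma^p-U_i^p\le p\,\sigma^{p-1}(\sigma-U_i).
\end{equation}

\subsection{Symmetries and weak limits}
We shall often use the following fact.
\begin{equation}\label{eq:W}
 \text{If $1<s<\infty$, a bounded sequence in $L^s$ that tends a.e.\ to $g$ tends weakly to $g$.}
\end{equation}
Also, by Rellich's theorem, a bounded sequence in $H^1$ has a subsequence that converges weakly and
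a.e.

Say that a sequence of parameters $(z,\lambda)$ \emph{diverges} if it eventually leaves every compact
subset of $\R^n\times(0,\infty)$. In that case every subsequence of $U[z,\lambda]$ has a further
subsequence that tends to $0$ at all points but at most one. Hence
\begin{equation}\label{eq:diverge}
 (z,\lambda)\text{ diverges}\quad\Longrightarrow\quad U[z,\lambda]\wto0\text{ in }H^1 .
\end{equation}
It follows that, for bounded coefficients $\alpha$,
\begin{equation}\label{eq:converge}
 \alpha U[z,\lambda]\wto U\quad\Longrightarrow\quad(\alpha,z,\lambda)\to(1,0,1).
\end{equation}
Indeed, no subsequence of $(z,\lambda)$ can diverge, and any limit point satisfies
$\alpha U[z,\lambda]=U$.

The maps $T_{z,\lambda}v:=\lambda^{\frac{n-2}2}v(\lambda(\cdot-z))$ are isometries of $H^1$ and of
$L^{2^*}$, and they preserve $\Gamma$. They form a group, and
\begin{equation}\label{eq:group}
 T_{z,\lambda}U[z',\lambda']=U[z+z'/\lambda,\lambda\lambda'],\qquad
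 T_{z,\lambda}^{-1}T_{z',\lambda'}=T_{\lambda(z'-z),\,\lambda'/\lambda}.
\end{equation}

\subsection{Nondegeneracy of a bubble}\label{sec:nondeg}
The map $(z,\lambda)\mapsto U[z,\lambda]$ is $C^1$ with values in $H^1$. We use the classical
description of the kernel of the linearized equation \cite[Appendix]{BE}: \emph{a function
$\psi\in H^1$ solves $-\Delta\psi=pU^{p-1}\psi$ if and only if it is a linear combination of
$\partial_\lambda U,\partial_{z^1}U,\dots,\partial_{z^n}U$.}

\section{Sharp stability in dimension $3\le n\le5$}\label{sec:pos}

\subsection{Main theorem}
The following statement is \cite[Theorem 3.3]{FG}.

\begin{theorem}\label{thm:main}
Let $3\le n\le5$ and $\nu\ge1$. There are $\delta,C>0$, depending only on $n$ and $\nu$, with the
following property. If $u\in H^1$ satisfies $\norm{u-\sum_{i=1}^\nu\tilde U_i}\le\delta$ for a
$\delta$-interacting family of bubbles $(\tilde U_i)$, then there are bubbles $U_1,\dots,U_\nu$ such
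that
\begin{equation}\label{eq:main}
 \Bigl\lVert u-\sum_{i=1}^\nu U_i\Bigr\rVert+\sum_{i\ne j}\int U_i^pU_j\le C\,\Gamma(u).
\end{equation}
\end{theorem}

We first choose the bubbles, then normalize the equation, and finally pass to the limit
\eqref{eq:intro} around each bubble, from the most to the least concentrated. The only estimate on
pairs of bubbles that we need is
\begin{equation}\label{eq:pair}
 \norm{U_i^{p-1}U_j}_{L^r}\lesssim q_{ij}\qquad(3\le n\le5),
\end{equation}
whose short proof is given in Section~\ref{sec:pair}.

\begin{proof}
Suppose that the statement is false. Then for each $k\ge1$ there are a $\frac1k$-interacting family
$(\tilde U_i)$ and a function $u$ with $\norm{u-\sum\tilde U_i}\le\frac1k$, such that \eqref{eq:main}
with $C=k$ fails for every choice of bubbles. We omit the index $k$. All limits are taken as
$k\to\infty$, and we pass to subsequences freely.

\step{Step 1: choice of the bubbles.}
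Write $\tilde U_i=T_iU$, where $T_i$ is one of the maps $T_{z,\lambda}$, and fix a compact
neighborhood $K$ of $(0,1)$ in $\R^n\times(0,\infty)$. Choose $U_i=T_iU[a_i]$, with $a_i\in K$, so as
to minimize the norm of $\rho:=u-\sigma$. Then $\norm\rho\le\frac1k$ and
$\norm{\sum_j(U_j-\tilde U_j)}\le\frac2k$.

For $j\ne i$, the interaction condition and \eqref{eq:group} show that the parameters of
$T_i^{-1}\tilde U_j$ and $T_i^{-1}U_j$ diverge, so these bubbles tend weakly to $0$. Applying
$T_i^{-1}$ to $\sum_j(U_j-\tilde U_j)$ we find $U[a_i]\wto U$, and so $a_i\to(0,1)$ by
\eqref{eq:converge}. Consequently $q_{ij}=\langle U[a_i],T_i^{-1}U_j\rangle\to0$ for $j\ne i$.
Moreover $a_i$ is interior to $K$ for large $k$, and minimality gives
\begin{equation}\label{eq:orth}
 \langle\rho,\partial_\lambda U_i\rangle=\langle\rho,\partial_{z^1}U_i\rangle=\dots
 =\langle\rho,\partial_{z^n}U_i\rangle=0\qquad\text{for all }i .
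\end{equation}

\step{Step 2: the normalized equation.}
Set
\[
 t:=\norm\rho+\sum_{i\ne j}q_{ij},\qquad\varphi:=\rho/t .
\]
We have $t>k\,\Gamma(u)$ by assumption, $t\to0$ by Step 1, and $\norm\varphi\le1$. Since $p>2$,
\[
 \bigl||u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho\bigr|\lesssim\sigma^{p-2}\rho^2+|\rho|^p ,
\]
and the right-hand side is $O(t^2)$ in $L^r$ by the H\"older and Sobolev inequalities. Dividing
$\Delta u+|u|^{p-1}u$ by $t$, we therefore obtain
\begin{equation}\label{eq:phi}
 -\Delta\varphi=p\sigma^{p-1}\varphi+f/t+o(1)\qquad\text{in }H^{-1}.
\end{equation}
Using \eqref{eq:f} at each point with the bubble that is largest there, we get
$f\lesssim\sum_{i\ne j}U_i^{p-1}U_j$. Hence \eqref{eq:pair} gives
\begin{equation}\label{eq:fnorm}
 \norm f_{L^r}\lesssim\sum_{i\ne j}q_{ij}\le t .
\end{equation}
Thus $f/t$ is bounded in $L^r$, and so is $\sigma^{p-1}\varphi$ by H\"older's inequality.

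\step{Step 3: the limit around each bubble.}
Label the bubbles $U_i=U[z_i,\lambda_i]$ so that $\lambda_1\ge\dots\ge\lambda_\nu$. We prove by
induction on $i$ that
\begin{equation}\label{eq:claim}
 q_{ij}/t\to0\quad\text{for all }j\ne i,\qquad\text{and}\qquad\int U_i^{p-1}\varphi^2\to0 .
\end{equation}
Assume this for all smaller indices. The statements \eqref{eq:orth}--\eqref{eq:claim} and the order of
the scales are invariant under the maps $T_{z,\lambda}$, so we may suppose that $U_i=U$.

We first check that, for each $j\ne i$, the function $U_j/t$ tends a.e.\ to a constant $c_j\ge0$. If
$j<i$, then $\int U^pU_j/t=q_{ji}/t\to0$ by induction, and we can take $c_j=0$. If $j>i$, then
$\lambda_j\le1$, so the function
\[
 U_j^{-\frac1{n-2}}=(n(n-2))^{-\frac14}\bigl(\lambda_j^{-1}+\lambda_j|x-z_j|^2\bigr)^{\frac12}
\]
is $1$-Lipschitz. The number $m_j:=\min_{|x|\le1}U_j$ satisfies $m_j\lesssim q_{ij}\le t\to0$, and the
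Lipschitz bound gives
\[
 \bigl|(m_j/U_j(x))^{\frac1{n-2}}-1\bigr|\le m_j^{\frac1{n-2}}(1+|x|)\to0 .
\]
So we can take $c_j=\lim m_j/t$.

Let $c:=\sum_{j\ne i}c_j$. Almost everywhere we have $\sigma\to U$, $(\sigma-U)/t\to c$, and
\[
 \frac ft=\frac{\sigma^p-U^p}t-\sum_{j\ne i}U_j^{p-1}\,\frac{U_j}t\ \longrightarrow\ pc\,U^{p-1}.
\]
We may assume that $\varphi\to\psi$ weakly in $H^1$ and a.e. By \eqref{eq:W}, the terms
$\sigma^{p-1}\varphi$ and $f/t$ tend weakly in $L^r$ to their pointwise limits. Hence \eqref{eq:phi}
yields
\begin{equation}\label{eq:limit}
 -\Delta\psi-pU^{p-1}\psi=pc\,U^{p-1}\qquad\text{in }H^{-1}.
\end{equation}
Test this equation with $\partial_\lambda U$, which is in the kernel of the operator on the left.
Since $\int U[0,\lambda]^p=\lambda^{-\frac{n-2}2}\int U^p$, we find
\[
 0=c\int pU^{p-1}\partial_\lambda U=-c\,\frac{n-2}2\int U^p .
\]
So $c=0$, and all the $c_j$ vanish. For $j\ne i$, the functions $U^{p-1}U_j/t$ thus tend to $0$ a.e.,
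and they are bounded in $L^r$ by \eqref{eq:pair}. Testing them against $U\in L^{2^*}$ and using
\eqref{eq:W}, we get $q_{ij}/t\to0$.

Next, \eqref{eq:limit} now says that $\psi$ belongs to the kernel described in
Section~\ref{sec:nondeg}. By \eqref{eq:orth} it is also orthogonal to that kernel, so $\psi=0$. Then
$\varphi^2$ tends to $0$ a.e.\ and is bounded in $L^{\frac n{n-2}}$. As $U^{p-1}\in L^{\frac n2}$,
\eqref{eq:W} gives $\int U^{p-1}\varphi^2\to0$. This proves \eqref{eq:claim}.

\step{Step 4: conclusion.}
Test \eqref{eq:phi} with $\varphi$. By \eqref{eq:fnorm} and \eqref{eq:claim},
\[
 \norm\varphi^2\lesssim\sum_i\int U_i^{p-1}\varphi^2+\sum_{i\ne j}\frac{q_{ij}}t+o(1)\to0 .
\]
Therefore $1=\norm\varphi+\sum_{i\ne j}q_{ij}/t\to0$, a contradiction.
\end{proof}

\subsection{The estimate for a pair of bubbles}\label{sec:pair}
The inequality \eqref{eq:pair} is also a consequence of \cite[Proposition B.2]{FG}, where each side is
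computed. We compare the two sides directly, as in the potential-theoretic proof of the weak Harnack
inequality. By the symmetries we may take $U_i=U$.

\begin{lemma}
If $3\le n\le5$, then $\norm{U^{p-1}V}_{L^r}\lesssim\int U^pV$ for every bubble $V$.
\end{lemma}

\begin{proof}
The condition $n<6$ is equivalent to each of the inequalities $(n-2)r<n<4r$. Fix $y\in\R^n$ and let
$L:=\frac12(1+|y|)$. We have $U^{p-1}\lesssim(1+|x|)^{-4}$, and $1+|x|\ge L$ on $B(y,L)$. Thus
\[
 \norm{U^{p-1}G(\cdot-y)}_{L^r}^r
 \lesssim L^{-(n-2)r}\int\frac{dx}{(1+|x|)^{4r}}+L^{-4r}\int_{B(y,L)}\frac{dx}{|x-y|^{(n-2)r}}
 \lesssim L^{-(n-2)r}\lesssim U(y)^r .
\]
Since $V=G*V^p$, Minkowski's integral inequality gives
\[
 \norm{U^{p-1}V}_{L^r}\le\int\norm{U^{p-1}G(\cdot-y)}_{L^r}V(y)^p\,dy
 \lesssim\int UV^p=\int U^pV.\qedhere
\]
\end{proof}

\subsection{A consequence for nonnegative functions}
As in \cite[Corollary 3.4]{FG}, Struwe's theorem turns the local estimate into a global one.

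\begin{corollary}
Let $3\le n\le5$ and $\nu\ge1$. For every $u\in H^1$ satisfying \eqref{eq:energy} there are bubbles
$U_1,\dots,U_\nu$ for which \eqref{eq:main} holds, with $C=C(n,\nu)$.
\end{corollary}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:main} and then $\gamma$ from Theorem~\ref{thm:struwe}. If
$\Gamma(u)\le\gamma$, combine the two theorems. Otherwise any bubbles will do, because the left-hand
side of \eqref{eq:main} is bounded in terms of $n$ and $\nu$.
\end{proof}

\section{Counterexample in dimension $n\ge6$}\label{sec:counter}

Let $n\ge6$ and $\nu\ge2$. For large $R$, set $z_i:=2iRe_1$ and $U_i:=U[z_i,1]$ for $1\le i\le\nu$.
With $\sigma=\sum U_i$, define
\[
 v_0:=\sigma,\qquad v_{k+1}:=G*v_k^p,\qquad u_R:=v_{n-4}.
\]
Let $d_R$ be the $H^1$-distance of $u_R$ from the set of all combinations
$\sum_{j=1}^\nu\alpha_jU[y_j,\mu_j]$ with $\alpha_j,\mu_j>0$ and $y_j\in\R^n$.

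\begin{theorem}\label{thm:counter}
The functions $u_R\in H^1$ are positive, and $\norm{u_R-\sigma}\to0$ as $R\to\infty$. For large $R$,
\[
 \norm{\Delta u_R+u_R^p}_{L^r}\lesssim R^{2-n},\qquad
 d_R\gtrsim\begin{cases}R^{-4}(\log R)^{\frac12}&\text{if }n=6,\\
 R^{-\frac{n+2}2}&\text{if }n\ge7.\end{cases}
\]
In particular $\Gamma(u_R)/d_R\to0$, so Theorem~\ref{thm:main} and its corollary fail for $n\ge6$ and
$\nu\ge2$.
\end{theorem}

\begin{remark}
The theorem bounds $\norm{\Delta u_R+u_R^p}_{L^r}$ by a multiple of $d_R|\log d_R|^{-1/2}$ if $n=6$,
and of $d_R^{2/p}$ if $n\ge7$. These bounds imply those of \cite[Theorems 4.1 and 4.3]{FG}, with one
exception. For $n=6$, the arXiv version of \cite[Theorem 4.1]{FG} prints $d/|\log d|$. That rate is
excluded by the upper bound of \cite{DSW}, and the estimates proved in \cite{FG} give
$d/|\log d|^{1/2}$, as ours do.
\end{remark}

The error $f$ of $\sigma$ has size $\varepsilon:=R^{2-n}$ in $L^{n/3}$, but it is much larger in
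$H^{-1}$. Each iteration lowers the exponent of a Lebesgue space in which the error is
$O(\varepsilon)$, until we reach $L^r$. All the corrections are positive, so the later ones cannot
cancel the first, which is $G*f$.

\subsection{The error is small}
Let $g_k:=\Delta v_k+v_k^p$. Then
\[
 g_0=f,\qquad v_{k+1}-v_k=G*g_k,\qquad g_{k+1}=v_{k+1}^p-v_k^p .
\]
Since $f\ge0$ and $G*\sigma^p\lesssim G*\sum U_i^p=\sigma$, induction gives $g_k\ge0$ and
$\sigma\le v_k\lesssim\sigma$ for $k\le n-4$. In particular $v_k^p\in L^r$ and $v_k\in H^1$. Setting
$\rho:=u_R-\sigma$ and $h:=-\Delta\rho=g_0+\dots+g_{n-5}$, we have
\begin{equation}\label{eq:rho}
 h\ge f,\qquad G*f\le\rho\lesssim\sigma .
\end{equation}

\begin{lemma}\label{lem:error}
We have $\norm{\Delta u_R+u_R^p}_{L^r}\lesssim\varepsilon$ and $\int h\sigma\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Let $s_k:=\frac{2n}{k+6}$, so that $s_0=\frac n3$ and $s_{n-4}=r$. We claim that
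$\norm{g_k}_{L^{s_k}}\lesssim\varepsilon$ for $0\le k\le n-4$. Note that $\sigma^{p-1}$ is bounded in
$L^a$, uniformly in $R$, for each $a>\frac n4$.

If $z_i$ is the center nearest to $x$, then $\sigma(x)-U_i(x)\lesssim\varepsilon$. So \eqref{eq:f}
gives $f\lesssim\varepsilon\sigma^{p-1}$, which proves the claim for $k=0$. For the inductive step,
recall the Hardy--Littlewood--Sobolev inequality: $\norm{G*g}_{L^b}\le C(n,s)\norm g_{L^s}$ if
$1<s<\frac n2$ and $\frac1b=\frac1s-\frac2n$. Since $g_{k+1}\lesssim\sigma^{p-1}(G*g_k)$, this and
H\"older's inequality give
\[
 \norm{g_{k+1}}_{L^{s_{k+1}}}\lesssim\norm{\sigma^{p-1}}_{L^{2n/5}}\norm{G*g_k}_{L^{2n/(k+2)}}
 \lesssim\norm{g_k}_{L^{s_k}} .
\]
The claim follows, and the case $k=n-4$ is the first assertion. The second follows from H\"older's
inequality, because $s_k'\ge\frac n{n-3}>\frac n{n-2}$ implies $\norm\sigma_{L^{s_k'}}\lesssim1$.
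\end{proof}

\subsection{The correction is larger than the error}

\begin{lemma}\label{lem:size}
We have $\displaystyle\varepsilon^2\int_1^Rs^{n-7}\,ds\lesssim\norm\rho^2\lesssim\varepsilon$. In
particular $\norm\rho\to0$ and $\varepsilon=o(\norm\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} and Lemma~\ref{lem:error},
$\norm\rho^2=\int h\rho\lesssim\int h\sigma\lesssim\varepsilon$. On $B(z_1,R)$ the largest bubble is
$U_1$, and $U_2\gtrsim\varepsilon$. By convexity, on this ball
\[
 f\ge pU_1^{p-1}(\sigma-U_1)-\sum_{j\ge2}U_j^p\ge(p-1)U_1^{p-1}(\sigma-U_1)
 \gtrsim\varepsilon(1+|x-z_1|)^{-4}.
\]
For $s=|x-z_1|\in[1,R]$ we deduce $\rho(x)\gtrsim s^{2-n}\int_{B(z_1,s)}f\gtrsim\varepsilon s^{-2}$.
The lower bound now follows from $\norm\rho^2\ge\int f\rho$.
\end{proof}

\subsection{Moving the bubbles does not help}

\begin{lemma}\label{lem:move}
Consider a sequence $R\to\infty$ and combinations $\sigma'=\sum_{j=1}^\nu\alpha_jU[y_j,\mu_j]$, with
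$\alpha_j>0$, such that $\norm{\sigma'-\sigma}\to0$. Then, along a subsequence,
$|\sigma'-\sigma|\lesssim\norm{\sigma'-\sigma}\,\sigma$ on $\R^n$.
\end{lemma}

\begin{proof}
The $\alpha_j$ are bounded, since the terms of $\sigma'$ are positive. We may assume that each
sequence $(y_j-z_i,\mu_j)$ either converges in $\R^n\times(0,\infty)$ or diverges. For each $i$ we
have $\sigma'(\cdot+z_i)\wto U$, so by \eqref{eq:diverge} there is convergence for at least one $j$.
No $j$ can serve two values of $i$, because the centers $z_i$ move apart. After relabeling,
convergence therefore holds exactly when $j=i$, and \eqref{eq:converge} gives
\[
 \eta_i:=|\alpha_i-1|+|y_i-z_i|+|\mu_i-1|\to0 .
\]
Let $w_i:=\alpha_iU[y_i,\mu_i]-U_i$ and $\eta:=\max\eta_i$. Near $(1,0,1)$, the derivatives of
$\alpha U[z,\lambda]$ with respect to $(\alpha,z,\lambda)$ are pointwise $O(U)$, so
$|w_i|\lesssim\eta U_i$. At $(1,0,1)$ these $n+2$ derivatives are linearly independent on $B(0,1)$.
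Taylor's formula thus gives
\[
 \eta_i\lesssim\norm{w_i}_{L^{2^*}(B(z_i,1))}
 \le\norm{\sigma'-\sigma}_{L^{2^*}}+\sum_{j\ne i}\norm{w_j}_{L^{2^*}(B(z_i,1))}
 \lesssim\norm{\sigma'-\sigma}+\varepsilon\eta .
\]
Hence $\eta\lesssim\norm{\sigma'-\sigma}$ for large $R$, and
$|\sigma'-\sigma|\le\sum|w_i|\lesssim\eta\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemmas~\ref{lem:error} and~\ref{lem:size}, it is enough to show that $d_R\ge\frac12\norm\rho$ for
large $R$. If not, along a sequence $R\to\infty$ there are combinations $\sigma'$ with
$\norm{u_R-\sigma'}<\frac12\norm\rho$. Then $\norm{\sigma'-\sigma}\le2\norm\rho\to0$. Along a
subsequence, Lemmas~\ref{lem:move} and~\ref{lem:error} give
\[
 \tfrac12\norm\rho^2\le\norm\rho^2-\langle\rho,u_R-\sigma'\rangle
 =\int h(\sigma'-\sigma)\lesssim\norm\rho\int h\sigma\lesssim\varepsilon\norm\rho .
\]
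This contradicts $\varepsilon=o(\norm\rho)$.
\end{proof}

\end{document}
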